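\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{slashed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inddiff}{ind-diff}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KU}{\mathbf{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
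\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Rinv}{\mathcal{R}_{\mathrm{inv}}}
\newcommand{\Rmin}{\mathcal{R}_{\mathrm{min}}}

\title{The index difference on surfaces of fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the index difference on all homotopy groups $\pi_\ell$ of the space of Dirac-invertible metrics on a closed surface of genus $\gamma$ with a bounding spin structure. When its target is $\Z$, we prove that it is non-trivial for $\ell\le\gamma/3$ and that it vanishes for $\ell>\gamma$. When its target is $\Z/2$, we prove that it is surjective for every $\ell$ as soon as $\gamma\ge12$. We also show that, for every $\gamma\ge3$, this space of metrics has infinite-dimensional mod $2$ homology in some degree below $2\gamma$, so that the index difference is not a complete invariant. The corresponding statement for Dirac-minimal metrics and non-bounding spin structures holds for every $\gamma\ge5$.
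\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a closed connected spin manifold $M$ of dimension $n$, write $\mathcal R(M)$ for the space of Riemannian metrics and $\Rinv(M)$ for the open subset of metrics without harmonic spinors. The main source of information on the topology of this subset is Hitchin's index difference \cite{Hitchin,Ebert}
\begin{equation}\label{inddiff}
\inddiff:\pi_\ell(\Rinv(M),g_0)\to\KO^{-(n+\ell+1)}(*).
\end{equation}
Its non-triviality underlies the existence theorems for harmonic spinors in \cite{Hitchin,Bar,CSS}.

In dimensions $n\ge6$ there are two theorems which cover all degrees $\ell$. Crowley, Schick and Steimle \cite{CSS} proved that \eqref{inddiff} is onto whenever its target is $\Z/2$. Botvinnik, Ebert and Randal-Williams \cite{BERW} proved that it is also non-trivial whenever its target is $\Z$, provided that $g_0$ has positive scalar curvature.

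For a surface $\Sigma_\gamma$ of genus $\gamma$, the known results concern $\ell\le1$. Let $\Rmin(\Sigma_\gamma)$ be the space of metrics for which $\ker\slashed D$ is as small as the index theorem permits. For a bounding spin structure this is $\Rinv(\Sigma_\gamma)$. By Hitchin \cite{Hitchin} and B\"ar--Schmutz \cite{BS}, it differs from $\mathcal R(\Sigma_\gamma)$ exactly when $\gamma\ge3$ in the bounding case, and exactly when $\gamma\ge5$ in the non-bounding case. Ammann and Dahl \cite{AD} showed that it is connected. Our starting point is the following result \cite{Lockman}, which was obtained from surface bundles with non-zero signature.

\begin{theorem}[Lockman, 2026]\label{lockman}
For a bounding spin structure, the map $\inddiff:\pi_1(\Rinv(\Sigma_\gamma),g_0)\to\KO^{-4}(*)$ is non-zero if $\gamma\ge3$, and it is onto if $\gamma\ge5$.
\end{theorem}

This leaves two questions. Do the two high-dimensional theorems hold on a given surface? And does the index difference detect all of the homotopy groups of $\Rinv(\Sigma_\gamma)$?

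For $n=2$, the target of \eqref{inddiff} is $\Z$ if $\ell\equiv1\bmod4$, it is $\Z/2$ if $\ell\equiv6,7\bmod8$, and it is zero otherwise. Our first theorem says that the $\Z/2$-valued index difference behaves as in high dimensions, whereas the $\Z$-valued one survives only in a range of degrees which is linear in the genus.

\begin{theoremlet}\label{thmA}
Equip $\Sigma_\gamma$, $\gamma\ge3$, with a bounding spin structure, let $g_0\in\Rinv(\Sigma_\gamma)$, and consider
\[
\inddiff:\pi_\ell(\Rinv(\Sigma_\gamma),g_0)\to\KO^{-(\ell+3)}(*).
\]
\begin{enumerate}
\item If $\ell\equiv1\bmod4$ and $\ell\le\gamma/3$, this map is non-trivial. It is surjective for $\ell\equiv1\bmod8$, and its image has index at most $2$ for $\ell\equiv5\bmod8$.
\item If $\ell\equiv1\bmod4$ and $\ell>\gamma$, this map is zero.
\item If $\ell\equiv6,7\bmod8$ and $\gamma\ge12$, this map is surjective.
\end{enumerate}
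\end{theoremlet}

The second question has a negative answer in every genus $\gamma\geq 3$.

\begin{theoremlet}\label{thmB}
Let $\Sigma_\gamma$ be a closed spin surface with $\Rmin(\Sigma_\gamma)\ne\mathcal R(\Sigma_\gamma)$. Then $H_q(\Rmin(\Sigma_\gamma);\F_2)$ is infinite-dimensional for some $q$. One can take $q\le2\gamma-1$ if the spin structure is bounding, and $q\le2\gamma+3$ if it is not.

In the bounding case there is an $\ell$ with $1\le\ell\le2\gamma-1$ for which the kernel of the index difference on $\pi_\ell(\Rinv(\Sigma_\gamma),g_0)$ is not a finitely generated abelian group.
\end{theoremlet}

Thus the space of Dirac-minimal metrics on a surface either consists of all metrics, or does not have the homotopy type of a CW-complex of finite type.

\begin{remark}
For $\ell=1$, Theorem \ref{thmA} extends the surjectivity in Theorem \ref{lockman} to the two remaining genera $3$ and $4$. The classes in part (1) are detected by a Chern character, so $H_\ell(\Rinv(\Sigma_\gamma);\Q)\neq0$ in these degrees. On the other hand, $\Rinv(\Sigma_\gamma)$ is homotopy equivalent to a manifold of dimension $6\gamma-6$. Hence the spaces $\Rinv(\Sigma_\gamma)$ realize infinitely many homotopy types within the trivial spin bordism class.
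\end{remark}

\begin{remark}
Theorem \ref{thmA} does not decide what happens for $\ell\equiv 1\bmod 4$ with $\gamma/3<\ell\le\gamma$. We make no claim that the bound $12$ is optimal, and our proof of Theorem \ref{thmB} does not identify the degree $q$.
\end{remark}

\begin{remark}
In the two smallest cases of Theorem \ref{thmB} (genus $3$ bounding, genus $5$ non-bounding), Clifford's theorem shows that the non-minimal metrics correspond to a union of components of the hyperelliptic locus in Teichm\"uller space. R.~M.~Harris \cite{Harris} proved that the complement of the whole hyperelliptic locus is an infinite wedge of $(2\gamma-5)$-spheres, and his argument covers these two cases. In higher genus we use Smith theory instead. For a recent use of Smith theory on strata of abelian differentials, see \cite{CHQY}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thmA} borrows several ideas.

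Part (1) rests on a homotopical relative of the Lefschetz theorems for degeneracy loci \cite{Debarre}. We apply it to Calogero--Moser matrices \cite{Wilson}, and our transversality argument for these is modelled on the use of cuspidal rational curves by Eisenbud and Harris \cite{EH}.

Part (2) produces a relation from Chern classes which vanish above the rank, as Faber \cite{Faber} does for tautological classes. Here the relation has to hold in cohomology with supports.

Part (3) uses composition with Adams' $\mu$-family, following Crowley and Schick \cite{CS}. It also uses the Gaussian map of a theta characteristic, as in \cite{Nagaraj,Farkas,Benzo}.
\end{remark}

\section{Preliminaries and notation}
Throughout, $\gamma\ge3$. We write $\KU$ for complex $K$-theory and $\GL$ for the stable complex general linear group, so that $\KU(D^{\ell+1},S^\ell)=\pi_\ell(\GL)$. A $K$-theory class on a non-compact pair is understood through its pullbacks to finite CW-pairs. This suffices to define its rational characteristic classes.

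\subsection{Teichm\"uller space and theta characteristics}\label{teich}
Let $\cT$ be the Teichm\"uller space of $\Sigma_\gamma$. It is a contractible complex manifold of dimension $3\gamma-3$, and it carries a universal curve $\pi:\mathcal C\to\cT$. A spin structure on $\Sigma_\gamma$ determines a holomorphic square root $\theta$ of the relative canonical bundle \cite{Atiyah}.

Up to bundle isomorphisms, the positive half of the Dirac operator is the operator $\bar\partial$ of $\theta$, and $\dim_{\mathbb H}\ker\slashed D=h^0(\theta)$; see \cite[Section 2]{Hitchin}. The number $h^0(\theta)$ is even exactly when the spin structure is bounding, and two spin structures of the same parity differ by a diffeomorphism \cite{Atiyah,Johnson}. Put
\[
\cU=\{C\in\cT: h^0(C,\theta)\le1\}.
\]
The projection $\mathcal R(\Sigma_\gamma)\to\cT$ is a fiber bundle with contractible fibers \cite{EE}, and $\Rmin(\Sigma_\gamma)$ is the preimage of $\cU$. We may therefore replace the pair $(\mathcal R(\Sigma_\gamma),\Rmin(\Sigma_\gamma))$ by $(\cT,\cU)$. Since $\cU$ is connected \cite{AD}, we omit base points.

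\subsection{Direct images \& the index difference}
Consider a holomorphic family $\pi$ of smooth or nodal curves over a base $S$, and a line bundle $L$ on it with fiberwise Euler characteristic zero. Let $S^\circ\subset S$ be the open set where $h^0(L)=0$. The direct image $R\pi_*L$ is a perfect complex which is exact over $S^\circ$, so it defines a class
\[
\ind(L)\in\KU(S,S^\circ).
\]
Concretely, it is represented by the map of vector bundles $\pi_*L(A)\to\pi_*(L(A)|_A)$, where $A$ is a relative effective divisor of large degree. The class is natural under base change. For smooth curves it is the analytic index of the family $\bar\partial_L$, by the Dolbeault resolution.

Suppose that the spin structure is bounding. An element of $\pi_\ell(\cU)$ is given by a map $f:(D^{\ell+1},S^\ell)\to(\cT,\cU)$. Its index difference is the Clifford-linear family index in $\KO^{-2}(D^{\ell+1},S^\ell)$. We use three standard properties of this class.
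\begin{enumerate}
\item[(I1)] Under Bott periodicity, the complexification of $\inddiff[f]$ is the index of the positive half of the Dirac operator. It therefore equals $\pm f^*\ind(\theta)\in\pi_\ell(\GL)$.
\item[(I2)] The complexification $\KO^{-(\ell+3)}(*)\to\pi_\ell(\GL)\cong\Z$ is an isomorphism for $\ell\equiv5\bmod8$. For $\ell\equiv1\bmod8$ it is injective with image $2\Z$.
\item[(I3)] For $\mu:S^k\to S^\ell$, naturality gives $\inddiff([f]\circ\mu)=\inddiff[f]\cdot\alpha(\mu)$. Here $\alpha(\mu)\in\KO^{-(k-\ell)}(*)$ is the image of the stable class of $\mu$ under the unit map.
\end{enumerate}

We also need the first variation of $R\pi_*\theta$. Near $C\in\cT$, this complex is represented by a holomorphic map $\Psi$ which takes values in the bilinear forms on $H^0(C,\theta)$ and vanishes at $C$. Its derivative in the direction of a Beltrami differential $\nu$ is, up to a non-zero constant,
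\begin{equation}\label{variation}
d\Psi(\nu)(\psi,\varphi)=\int_C\nu\,W(\psi,\varphi),\qquad W(\psi,\varphi)=\psi\varphi'-\varphi\psi'\in H^0(K_C^2).
\end{equation}
Indeed, the variation of $\bar\partial$ on $\theta$ is $-\nu\partial-\frac12(\partial\nu)$, and one integrates by parts; see also \cite{Nagaraj}. The map $W:\Lambda^2H^0(\theta)\to H^0(K_C^2)$ is called the Gaussian map.

\subsection{Spin double covers}
All of our examples come from the following construction.

\begin{lemma}\label{double}
Let $X$ be a smooth curve of genus $h$. Let $B_+,B_-$ be disjoint reduced effective divisors on $X$, not both zero, and let $L$ be a line bundle with
\begin{equation}\label{root}
L^4\cong K_X^2(B_+-B_-).
\end{equation}
Put $L'=K_X\otimes L^{-1}$. Then there is a double cover $\phi:C\to X$, branched along $B_++B_-$, and a theta characteristic $\theta$ on $C$ such that
\[
\theta\cong\phi^*L(R_-)\cong\phi^*L'(R_+),\qquad \phi_*\theta\cong L\oplus L'.
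\]
Here $R_\pm$ is the reduced preimage of $B_\pm$. The genus of $C$ is $2h-1+\frac12\deg(B_++B_-)$.
\end{lemma}

\begin{proof}
The bundle $N=L^2\otimes K_X^{-1}(B_-)$ is a square root of $\cO(B_++B_-)$, so it defines a double cover $\phi$. We have $\phi^*B_\pm=2R_\pm$, $\phi^*N\cong\cO(R_++R_-)$ and $K_C\cong\phi^*(K_X\otimes N)$. It follows that $\theta:=\phi^*L(R_-)$ squares to $K_C$ and is isomorphic to $\phi^*L'(R_+)$.

These two descriptions give a map $L\oplus L'\to\phi_*\theta$. At a ramification point, local sections from the two summands vanish to orders of opposite parity, so the map is injective. Both sides have rank $2$ and Euler characteristic zero, so it is an isomorphism. The genus is given by the Riemann--Hurwitz formula.
\end{proof}

The construction works equally well in holomorphic families over a contractible Stein base.

\section{Diagonal perturbations of a matrix}\label{matrices}
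For a complex matrix $M\in\Mat_m$, put
\[
V(M)=\{u\in\C^m:\det(M+\diag u)\ne0\}.
\]
This is a connected space with an evident map to $\GL$. For distinct $z_1,\dots,z_m\in\C$, let $A(z)$ be the matrix with entries $A_{ij}=1/(z_i-z_j)$ for $i\neq j$, and with $A_{ii}=0$.

The aim of this section is the following result. It lets us generate $\pi_\ell(\GL)$ by varying only $\ell$ matrix entries, and this is the source of the linear bound in Theorem \ref{thmA}.

\begin{proposition}\label{lefschetz}
For general $z\in\C^m$, the map $\pi_\ell(V(A(z)))\to\pi_\ell(\GL)$ is surjective for $1\le\ell\le m$.
\end{proposition}

The square matrices of corank $s$ form a submanifold of codimension $s^2$. Under the trace pairing, its conormal space at $T$ is $\{B:TB=BT=0\}$.

For $J\subset\{1,\dots,m\}$, let $M_J$ be the corresponding principal submatrix. We call $M$ \emph{good} if, for every non-empty $J$, the map $\C^J\ni u\mapsto M_J+\diag u$ is transverse to all of these submanifolds. Proposition \ref{lefschetz} is the combination of Lemma \ref{CMgood} and Lemma \ref{goodonto} below.

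\begin{lemma}\label{CMgood}
The matrix $A(z)$ is good for general $z$.
\end{lemma}

\begin{proof}
Principal submatrices of $A(z)$ have the same form as $A(z)$. By Sard's theorem it is therefore enough to show, for every size $n$, that $(z,p)\mapsto T=A(z)+\diag p$ is transverse to the rank strata.

If it is not, then at some point there is a matrix $B\neq0$ with $TB=BT=0$ and $\tr(B\,dT)=0$. Differentiating with respect to $p_i$ and $z_i$, the last condition reads
\begin{equation}\label{conormal}
B_{ii}=0,\qquad\sum_{j\ne i}\frac{B_{ij}}{(z_i-z_j)^2}=\sum_{j\ne i}\frac{B_{ji}}{(z_i-z_j)^2}.
\end{equation}
Consider the non-zero rational function
\[
\Phi(x,y)=\sum_{j,k}\frac{B_{jk}}{(x-z_j)(y-z_k)}.
\]
Fix $i$, and put $\xi=x-z_i$ and $\eta=y-z_i$. The equations $TB=0$ and $BT=0$ give
\[
\sum_j\frac{B_{jk}}{x-z_j}=B_{ik}\Big(\frac1\xi-p_i\Big)+O(\xi),\qquad
\sum_k\frac{B_{jk}}{y-z_k}=B_{ji}\Big(\frac1\eta+p_i\Big)+O(\eta).
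\]
Hence the exponent $0$ does not occur in the Laurent expansion
\[
\Phi_i:=e^{p_i(\xi-\eta)}\Phi=\sum_{a,b\in\{-1,1,2,3,\dots\}}c_{a,b}\,\xi^a\eta^b.
\]
Moreover, \eqref{conormal} says that $c_{-1,-1}=0$ and $c_{-1,1}=c_{1,-1}$.

Write $\Phi=(x-y)^rG$ with $r\ge0$ and $G(x,x)\not\equiv0$. The rational function $G(x,x)$ tends to zero at infinity, so it has a pole, and this pole must be one of the $z_i$. For this $i$, the series $\Phi_i$ has a non-zero homogeneous part $P$ of degree $d<r$ which is divisible by $(\xi-\eta)^r$.

A non-zero Laurent polynomial in one variable with an $r$-fold root at $1$ has at least $r+1$ terms, by the Vandermonde determinant. If $d\ge1$, only $d+1\le r$ monomials of degree $d$ are available, so this case is impossible. If $d<0$, then $P=0$. If $d=0$, then $r\ge1$, but $P=c_{1,-1}(\xi/\eta+\eta/\xi)$ does not vanish on $\xi=\eta$. Each case gives a contradiction.
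\end{proof}

The next lemma uses the following form of the Lefschetz theorem.

\begin{theorem}[Hamm--L\^e, Goresky--MacPherson]\label{pencil}
Let $Z$ be a connected complex manifold of dimension $m$ with a complex analytic Whitney stratification, and let $V$ be its open stratum. Let $F:Z\to\C$ be proper and holomorphic, with finitely many critical points on the strata. If $c$ is not a critical value, then the pair $(V,V\cap F^{-1}(c))$ is $(m-1)$-connected.
\end{theorem}

This is the local Lefschetz theorem \cite{HL}, applied at each critical point; see \cite{Tibar}. In the language of \cite[Part II]{GM}, one perturbs $\log|F-c|$ to a stratified Morse function which is pluriharmonic near its critical points. At a critical point on a stratum of complex dimension $e$, the tangential index is $e$, and the normal Morse data for $V$ are $(m-e-1)$-connected.

\begin{lemma}\label{goodonto}
If $M\in\Mat_m$ is good, then $\pi_\ell(V(M))\to\pi_\ell(\GL)$ is surjective for $1\le\ell\le m$.
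\end{lemma}

\begin{proof}
\emph{Step 1: the image is the same for all good matrices of size $m$.}
Stratify $\Mat_m\times(\PP^1)^m$ by the set $J=\{i:u_i\ne\infty\}$ and by the corank of $M_J+\diag u_J$. Consider a point of a given stratum. Let $I$ be the complement of $J$, and let $x$ be the diagonal matrix with entries $1/u_i$, $i\in I$. At all nearby points, the corank which defines the stratification is the corank of the Schur complement
\[
S=M_J+\diag u_J-M_{JI}\,x\,(1+M_Ix)^{-1}M_{IJ}.
\]
The map $(x,S)$ is a submersion to $\C^I\times\Mat_J$, and our stratification is locally the pullback of the product of the coordinate stratification and the rank stratification. So it is a Whitney stratification.

A matrix is good exactly when it is a regular value of the projection to $\Mat_m$ on every stratum. This projection is proper. Hence the good matrices form a non-empty Zariski open set, which is connected. By Thom's first isotopy lemma, the spaces $V(M)$ form a fiber bundle over this set. Thus the image of $\pi_\ell(V(M))\to\pi_\ell(\GL)$ is a subgroup $I_{\ell,m}$ which does not depend on the good matrix $M$.

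\emph{Step 2: $I_{\ell,m}=\pi_\ell(\GL)$ for large $m$.}
Choose $s$ such that $\pi_\ell(\GL_s)\to\pi_\ell(\GL)$ is onto, and let $m\ge s^2$. Choose $m\times s$ matrices $a,b$, with rows $a_i,b_i$, such that the tensors $a_i\otimes b_i$ span $\C^s\otimes\C^s$. Let $M_0$ be a matrix whose kernel and left kernel are spanned by the columns of $a$ and of $b$, respectively.

The conormal vectors at $M_0$ are the matrices $a\beta b^{\mathsf T}$ with $\beta\in\Mat_s$. Their diagonal entries $a_i\beta b_i^{\mathsf T}$ all vanish only if $\beta=0$. So $u\mapsto M_0+\diag u$ meets the corank $s$ stratum transversally at $u=0$. Therefore, for a good $M$ close to $M_0$, there is a point at which $M+\diag u$ has corank $s$.

On a small ball around this point, row and column operations turn $M+\diag u$ into $1\oplus S(u)$, where $S$ is a submersion onto a neighborhood of $0\in\Mat_s$. After rescaling, every sphere in $\GL_s$ lifts along a local section of $S$.

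\emph{Step 3: $I_{\ell,m}\subset I_{\ell,m-1}$ for $\ell\le m-1$.}
For good $M$, the stratification of Step 1 induces a Whitney stratification of $Z=(\PP^1)^{m-1}\times\C$ with open stratum $V(M)$. We claim that, for general $M$, the proper function $u_m:Z\to\C$ has finitely many critical points on the strata.

Let $m\in J$ and $n=|J|$. At a critical point, $T=M_J+\diag u_J$ lies in the set
\[
N_J=\{T:\ TB=BT=0\text{ for some }B\ne0\text{ with }B_{ii}=0\text{ for all }i\in J\setminus\{m\}\}.
\]
Suppose that $T$ has corank $s$, and let $a,b$ be bases of its kernel and left kernel as in Step 2. Then $T\in N_J$ means that $a_i\beta b_i^{\mathsf T}=0$ for some $[\beta]\in\PP(\Mat_s)$ and all $i\in J\setminus\{m\}$.

For fixed $\beta$, these are $n-1$ non-trivial equations in disjoint sets of variables. Letting $[\beta]$ vary, we get a condition on $(a,b)$ of codimension at least $(n-1)-(s^2-1)$. The corank $s$ stratum has codimension $s^2$, and it is a fiber bundle over the pairs consisting of a kernel and a left kernel. So $\dim N_J\le n^2-n$. Hence the projection of $N_J$ to the $n^2-n$ off-diagonal entries has finite general fibers, which proves the claim.

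Let $c\ne-M_{mm}$ be a regular value. By Theorem \ref{pencil}, the fiber $V(M)\cap\{u_m=c\}$ carries all of $\pi_\ell(V(M))$ for $\ell\le m-1$. This fiber is $V(M')$, where
\[
M'_{ij}=M_{ij}-\frac{M_{im}M_{mj}}{M_{mm}+c},\qquad i,j<m.
\]
On it, $M+\diag u$ is homotopic through invertible matrices to $(M'+\diag(u_1,\dots,u_{m-1}))\oplus1$. Finally, $M'$ is good, because $c$ is a regular value and because taking a Schur complement is a submersion which preserves the corank. This completes Step 3.

The lemma follows from Steps 2 and 3 by descending induction on $m$.
\end{proof}

\section{Families of spin curves}\label{families}
In the first three lemmas of this section the spin structure is bounding. We begin by realizing the matrices of Section \ref{matrices} by spin curves.

\begin{lemma}\label{sphere}
Let $\ell\equiv1\bmod4$ and $\gamma\ge3\ell$. There is a map $f:(D^{\ell+1},S^\ell)\to(\cT,\cU)$ such that $f^*\ind(\theta)$ is twice a generator of $\pi_\ell(\GL)$.
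\end{lemma}

\begin{proof}
Put $h=\ell$ and $(D,S)=(D^{\ell+1},S^\ell)$.

\emph{Step 1: line bundles on a nodal curve.}
By Proposition \ref{lefschetz}, there are $z\in\C^h$ and $p:D\to\C^h$ such that $A(z)+\diag p$ is invertible on $S$ and represents a generator of $\pi_\ell(\GL)$. Choose $w_i\ne z_i$ close to $z_i$, and put
\[
Q_{ij}=\frac1{w_i-z_j},\qquad u_i=p_i-Q_{ii}.
\]
If the $w_i$ are close enough to the $z_i$, then no $u_i$ vanishes on $D$. Moreover, $Q+\diag u$ is then uniformly close to $A(z)+\diag p$, and so it represents the same generator.

Let $X_0$ be the nodal curve of arithmetic genus $h$ obtained from $\PP^1$ by identifying $z_i$ with $w_i$. The gluing conditions $\psi(w_i)=-u_i\Res_{z_i}\psi$ turn $\cO_{\PP^1}(z_1+\dots+z_h-\infty)$ into a line bundle of degree $h-1$ on $X_0$. The sections on $\PP^1$ are the functions $\sum_ja_j/(x-z_j)$. So the cohomology of this line bundle is computed by the matrix $Q+\diag u$.

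For $\lambda\in\C^h$, let $P_\lambda$ be the flat line bundle on $X_0$ obtained from the trivial bundle by gluing with the factor $e^{\lambda_i}$ at the $i$-th node. Put $E=(h-1)\infty$. Our line bundle is $\cO(E)\otimes P_\lambda$, where $e^{\lambda_i}$ is a constant multiple of $u_i$. Since $D$ is simply connected, we can choose $\lambda$ as a continuous map from $D$ into an open ball $\Omega\subset\C^h$.

\emph{Step 2: smoothing.}
Choose coordinates $\xi_i,\eta_i$ on small disjoint discs centered at $z_i,w_i$. Let $X_t$ be the plumbing family given by $\xi_i\eta_i=t$; see \cite[Chapter III]{Fay}. The local system $P_\lambda$ extends over this family, with trivial holonomy around the necks. So
\[
L_{t,\lambda}=\cO_{X_t}(E)\otimes P_\lambda
\]
is a holomorphic family of line bundles. By semicontinuity and homotopy invariance, for small $t$ the pullback of $\ind(L_{t,\lambda})$ to $D$ is defined relative to $S$ and is still a generator.

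\emph{Step 3: branch points.}
We now solve \eqref{root} for $L=L_{t,\lambda}$, holomorphically in $\lambda\in\Omega$. Let $t>0$ be small, and let $v$ range over a bounded subset of $\C^h$. On the $i$-th neck, mark the two distinct points
\[
\xi_i=t^{1/3}e^{v_i}\qquad\text{and}\qquad\eta_i=t^{1/3}.
\]
If $i\le(h+1)/2$, put both into $B_+$ and set $\varepsilon_i=1$. Otherwise put both into $B_-$ and set $\varepsilon_i=-1$. Then add fixed distinct points outside the necks: $\gamma-3h$ of them to $B_+$, and $\gamma-3h+2$ of them to $B_-$. Both divisors now have degree $\gamma-2h+1$.

Let $\omega_1,\dots,\omega_h$ be the holomorphic differentials on $X_t$ with periods $2\pi\sqrt{-1}\,\delta_{ij}$ around the necks. They extend to $t=0$ as sections of the relative dualizing sheaf. So they converge away from the nodes, and on the $i$-th neck we have, uniformly in $t$,
\[
\omega_j=\big(\delta_{ij}+O(|\xi_i|+|\eta_i|)\big)\frac{d\xi_i}{\xi_i},\qquad\frac{d\xi_i}{\xi_i}=-\frac{d\eta_i}{\eta_i}.
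\]
Integrate $\omega_j$ from $\infty$ to the first marked point, entering the neck from the side of $z_i$, and to the second marked point, entering from the side of $w_i$. By dominated convergence, the two integrals are
\[
\delta_{ij}\big(\tfrac13\log t+v_i\big)+\mathrm{const}+o(1)\qquad\text{and}\qquad-\tfrac13\delta_{ij}\log t+\mathrm{const}+o(1)
\]
as $t\to0$. The logarithms cancel in their sum.

Let $K_t$ be the divisor of $\omega_1+\dots+\omega_h$. Its points converge to smooth points of $X_0$, since the limiting form has a non-zero residue at each node. Consequently the Abel--Jacobi image of $B_+-B_-+2K_t-4E$ has a lift $\Theta_t(v)\in\C^h$ which is holomorphic in $v$ and satisfies
\[
\Theta_t(v)\longrightarrow(\varepsilon_1v_1,\dots,\varepsilon_hv_h)+\mathrm{const}\qquad(t\to0),
\]
uniformly on compact sets.

By the bilinear relations, $P_\lambda$ has Abel--Jacobi image $\pm\lambda$, with a fixed sign. So \eqref{root} holds as soon as $\Theta_t(v)=\pm4\lambda$. The limit above is an invertible affine map, and the convergence holds with derivatives. Hence, for a fixed small $t$, this equation has a holomorphic solution $v(\lambda)$ on the bounded set $\Omega$.

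\emph{Step 4: the index.}
Lemma \ref{double} gives a family of spin curves of genus $\gamma$ over $\Omega$. The spin structure is bounding, because $h^0(\theta)=h^0(L)+h^0(L')=2h^0(L)$. A marking which respects the spin structures yields a map $\Omega\to\cT$. Composing it with $\lambda$ gives $f:(D,S)\to(\cT,\cU)$, and $f^*\ind(\theta)=\ind(L)+\ind(L')$.

By Serre duality, $\ind(L')$ is represented by the transpose of a matrix representing $\ind(L)$. On $\pi_{2j-1}(\GL)$, complex conjugation acts by $(-1)^j$ and inversion acts by $-1$. So transposition acts by $(-1)^{j+1}$. Here $j=(\ell+1)/2$ is odd, and therefore $f^*\ind(\theta)=2\ind(L)$.
\end{proof}

In degree $5$ we can remove the factor $2$.

\begin{lemma}\label{five}
Let $\gamma\ge12$. There is a map $f:(D^6,S^5)\to(\cT,\cU)$ such that $f^*\ind(\theta)$ generates $\pi_5(\GL)$.
\end{lemma}

\begin{proof}
We first find a spin curve of genus $\gamma$ with $h^0(\theta)=4$ and with injective Gaussian map.

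Let $X$ be a canonical curve of genus $4$ on a smooth quadric, and let $L,L'$ be its two pencils of degree $3$. Then $L\otimes L'\cong K_X$, and the multiplication $H^0(L)\otimes H^0(L')\to H^0(K_X)$ is an isomorphism. Let $B_-$ be a general effective divisor of degree $\gamma-7\ge5$. Then $L^4\otimes K_X^{-2}(B_-)$ is a general line bundle of degree at least $5$, so it is base point free. Let $B_+$ be a general member of its linear system. Lemma \ref{double} gives a spin curve $C$ of genus $\gamma$ with $H^0(\theta)=H^0(L)\oplus H^0(L')$.

Suppose that $W(\beta_1+\beta_2+\beta_3)=0$, where
\[
\beta_1\in\Lambda^2H^0(L),\qquad\beta_2\in H^0(L)\otimes H^0(L'),\qquad\beta_3\in\Lambda^2H^0(L').
\]
Near a ramification point, choose a coordinate $y$ with $\phi(y)=y^2$. In suitable trivializations, the sections from one summand of $H^0(\theta)$ have the form $s(y^2)$, and those from the other have the form $y\,\tilde s(y^2)$. So $W(\beta_1)$ and $W(\beta_3)$ vanish at $y=0$, while the value of $W(\beta_2)$ there is, up to sign, that of the image of $\beta_2$ in $H^0(K_X)$. This image therefore has at least $10$ zeros. As $\deg K_X=6$, we get $\beta_2=0$.

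At a point of $R_-$, the Wronskian of $H^0(L)$ vanishes to order at least $3$. The Wronskian of $H^0(L')$ vanishes there to order exactly $1$, since $B_-$ is general. Both are non-zero, so they are linearly independent, and $\beta_1=\beta_3=0$.

By \eqref{variation}, the derivative $d\Psi$ maps $T_C\cT$ onto the skew-symmetric $4\times4$ matrices. Under $\mathrm{Spin}(6)\cong\mathrm{SU}(4)$, Clifford multiplication from positive to negative spinors is a real linear map $c$ from $\R^6$ to these matrices. Its restriction to $S^5$ takes invertible values and generates $\pi_5(\GL)$ \cite{ABS}.

Lift $c$ to a real linear map $\tilde c:\R^6\to T_C\cT$. In a chart centered at $C$ we have $\Psi(\epsilon\tilde c(x))=\epsilon c(x)+O(\epsilon^2)$. So $f=\epsilon\tilde c$ has the required property for small $\epsilon>0$.
\end{proof}

The next lemma gives the upper bound. Its only geometric input is that every curve carries a pencil of degree about $\gamma/2$.

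\begin{lemma}\label{vanishing}
The class $\ch_j(\ind\theta)\in H^{2j}(\cT,\cU;\Q)$ vanishes for all $j\ge\gamma/2+1$.
\end{lemma}

\begin{proof}
Put $d=\lceil\gamma/2\rceil+1$, so that $j\ge d$.

\emph{Step 1: a space of linearly equivalent divisors.}
Every curve of genus $\gamma$ has an effective divisor $D$ of degree $d$ with $\dim|D|\ge1$ \cite[Chapter V]{ACGH}. These divisors form an analytic subset of the relative symmetric product $\mathcal C^{(d)}$, and this subset maps properly onto $\cT$. Choose an irreducible component $Y_1$ which maps onto $\cT$. Let $r\ge1$ be the dimension of $|D|$ for general $D\in Y_1$.

Let $Y\subset\mathcal C^{(d)}\times_\cT\mathcal C^{(d)}$ be the closure of the set of pairs $(D,D')$ with $D\in Y_1$ general and $D'\in|D|$. It is an irreducible analytic set, and the projection $\rho:Y\to\cT$ is proper and surjective. Let $e$ be the dimension of its general fiber, and put $Y^\circ=\rho^{-1}(\cU)$. The fundamental class of $Y$ and Poincar\'e duality on $\cT$ give push-forward maps
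\[
\rho_*:H^i(Y;\Q)\to H^{i-2e}(\cT;\Q),\qquad\rho_*:H^i(Y,Y^\circ;\Q)\to H^{i-2e}(\cT,\cU;\Q),
\]
which satisfy the projection formula.

On the family of curves over $Y$, the line bundle $\cO(D-D')$ is trivial on every fiber. So it is the pullback of a line bundle $\Lambda$ on $Y$. The restriction of $\Lambda$ to $\{D\}\times|D|\cong\PP^r$ is $\cO(-1)$. Put $\tau=c_1(\Lambda)$, let $H$ be the pullback of a relatively ample class from the first factor $\mathcal C^{(d)}$, and put $\beta=\tau^{r-1}H^{e-r}$. Integrating over a general fiber of $\rho$ gives
\begin{equation}\label{degree}
\rho_*(\tau\beta)\ne0\quad\text{in }H^0(\cT;\Q).
\end{equation}

\emph{Step 2: two bundles of rank $d$.}
On the family of curves over $Y$ there are exact sequences
\begin{gather*}
0\to\theta\to\theta(D)\to\theta(D)|_D\to0,\\
0\to\theta\otimes\Lambda\to\theta(D)\to\theta(D)|_{D'}\to0.
\end{gather*}
The direct images $F$ and $F'$ of the two quotients are vector bundles of rank $d$ on $Y$. Over $Y^\circ$, the sequences identify both of them with $\pi_*\theta(D)$. Hence there is a difference class $\delta=[F]-[F']\in\KU(Y,Y^\circ)$.

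Put $x=\rho^*\ind(\theta)$. As relative classes, the two sequences give $x=[R\pi_*\theta(D)]-[F]$ and $x\cdot\Lambda=[R\pi_*\theta(D)]-[F']$. So $\delta=x\cdot(\Lambda-1)$. With $x_k=\ch_k(x)$, this means that
\begin{equation}\label{chdelta}
\ch_i(\delta)=\sum_{1\le k<i}x_k\,\frac{\tau^{i-k}}{(i-k)!}.
\end{equation}

Join two copies of $Y$ by the cylinder on $Y^\circ$, and call the result $\widehat Y$. The fold map retracts $\widehat Y$ onto its second copy of $Y$. So $H^*(Y,Y^\circ;\Q)$ injects into $H^*(\widehat Y;\Q)$. The bundle $F$ on the first copy and the bundle $F'$ on the second copy glue to a bundle of rank $d$ on $\widehat Y$. Its total Chern class is $c(\delta)c(F')$, where $F'$ is pulled back by the fold map. Since $j+1>d$, we conclude that
\begin{equation}\label{relation}
\sum_{i=1}^{j+1}c_i(\delta)\,c_{j+1-i}(F')=0\quad\text{in }H^{2j+2}(Y,Y^\circ;\Q).
\end{equation}

\emph{Step 3: pushing forward.}
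By Newton's identities, $c_i(\delta)$ is $(-1)^{i-1}(i-1)!\,\ch_i(\delta)$ plus a polynomial in the lower components of $\ch(\delta)$. Using \eqref{chdelta}, we can therefore rewrite \eqref{relation} as
\[
(-1)^j\,j!\;x_j\,\tau+\sum_{1\le k<j}x_k\,a_k=0,\qquad a_k\in H^{2(j+1-k)}(Y;\Q).
\]
Multiply by $\beta$ and apply $\rho_*$. The classes $\rho_*(a_k\beta)$ lie in $H^{2(j-k)}(\cT;\Q)$, which is zero because $\cT$ is contractible. What remains is $j!\,\ch_j(\ind\theta)\,\rho_*(\tau\beta)=0$, and \eqref{degree} finishes the proof.
\end{proof}

Our last family is the fixed point set of an involution. Here both parities are allowed.

\begin{lemma}\label{involution}
Put $h=1$ if the spin structure is bounding, and $h=2$ otherwise. Suppose that $\gamma\ge2h+1$. Then there is a holomorphic involution $\sigma$ of $\cT$ which preserves $\cU$ and has the following properties:
\begin{enumerate}
\item the fixed point set $\cT^\sigma$ has complex codimension $\gamma+h-2$;
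\item $H^{2h-1}(\cU^\sigma;\F_2)$ is infinite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a curve of genus $h$, and let $B_-$ be a reduced effective divisor of degree $\gamma-4h+3\ge0$. The line bundle $K_X^2(B_-)$ has degree $\gamma-1\ge2h$, so it is base point free. Let $B_+$ be a general member of its linear system. Then \eqref{root} holds with $L=K_X$.

Lemma \ref{double} gives a spin curve of genus $\gamma$ with $h^0(\theta)=h+1$. Its parity is that of the given spin structure, so we may identify it with the spin surface $\Sigma_\gamma$. The deck transformation preserves the isomorphism class of $\theta$. It therefore induces an involution $\sigma$ of $\cT$ which preserves $\cU$.

The fixed point set $\cT^\sigma$ is the Teichm\"uller space of $X$ with the $2\gamma-4h+2$ marked points $B_+\cup B_-$; see \cite{Harvey}. It is contractible of dimension $2\gamma-h-1$, which gives (1).

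The solutions $L$ of \eqref{root} form a covering space of $\cT^\sigma$. So our initial solution extends to a continuous family over $\cT^\sigma$. By continuity, Lemma \ref{double} applied to this family recovers the universal spin curve over $\cT^\sigma$. As $L$ has degree $2h-2$, we find that $h^0(\theta)=h+1$ if $L\cong K_X$, and that $h^0(\theta)=h-1$ otherwise.

View $L\otimes K_X^{-1}$ as a flat unitary line bundle. This gives a smooth map $\cT^\sigma\to H^1(X;\R/\Z)$, and we lift it to $a:\cT^\sigma\to H^1(X;\R)$. Then
\[
Z:=\cT^\sigma\setminus\cU^\sigma=a^{-1}\big(H^1(X;\Z)\big).
\]
When the points of $B_+$ move on a fixed curve $X$, the quantity $4a$ changes by their Abel--Jacobi integrals. No non-zero holomorphic differential vanishes at all $\gamma-1>2h-2$ of these points. So $a$ is a submersion, and $Z$ is a closed submanifold of real codimension $2h$.

Start at the initial point of $Z$, and push one point of $B_+$ four times around a loop which avoids the other marked points. This changes $a$ by the Poincar\'e dual of the loop, up to sign. Hence $a(Z)$ is the whole lattice, and $Z$ has infinitely many components. By the Thom isomorphism,
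\[
H^{2h-1}(\cU^\sigma;\F_2)\cong H^{2h}(\cT^\sigma,\cU^\sigma;\F_2)\cong H^0(Z;\F_2),
\]
which proves (2).
\end{proof}

\section{Proofs of Theorem \ref{thmA} and Theorem \ref{thmB}}

Theorem \ref{thmA} follows by translating the first three lemmas of Section \ref{families} from complex to real $K$-theory. The $5$-sphere of Lemma \ref{five} then accounts for all of the $\Z/2$-valued classes at once. For Theorem \ref{thmB}, we pass from the fixed point set of Lemma \ref{involution} to the whole space by equivariant cohomology.

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) Let $f$ be the map of Lemma \ref{sphere}. By (I1), the complexification of $\inddiff[f]$ is twice a generator. By (I2), the class $\inddiff[f]$ is a generator if $\ell\equiv1\bmod8$, and twice a generator if $\ell\equiv5\bmod8$.

(2) Write $\ell=2j-1$. The inequality $\ell>\gamma$ means that $j\ge\gamma/2+1$. Let $f:(D^{2j},S^{2j-1})\to(\cT,\cU)$ be any map. By Lemma \ref{vanishing}, we have $\ch_j(f^*\ind\theta)=0$. Since $\ch_j$ is injective on $\KU(D^{2j},S^{2j-1})$, it follows that $f^*\ind(\theta)=0$. Now (I1) and (I2) give $\inddiff[f]=0$.

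(3) Let $f$ be the map of Lemma \ref{five}. By (I1) and (I2), the class $\inddiff[f]$ generates $\KO^{-8}(*)$, so multiplication by it is the Bott isomorphism up to sign.

In every positive degree congruent to $1$ or $2$ modulo $8$, Adams \cite{Adams} constructed a stable homotopy class with non-zero image in $\KO$-theory. These classes desuspend to $S^3$ by Curtis \cite{Curtis} (see also \cite{Mahowald}), and hence to $S^5$. So for every $\ell\equiv6,7\bmod8$ there is a map $\mu:S^\ell\to S^5$ with $\alpha(\mu)\ne0$. By (I3), the class $\inddiff([f]\circ\mu)$ is the non-zero element of $\KO^{-(\ell+3)}(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
All cohomology is taken with coefficients in $\F_2$. Let $h$ be as in Lemma \ref{involution}. Since $\cU\neq\cT$, some curve has $h^0(\theta)\ge h+1$. Clifford's inequality $h^0(\theta)\le(\gamma+1)/2$ then gives $\gamma\ge2h+1$, so the lemma applies.

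Let $G=\langle\sigma\rangle$ and $c=\gamma+h-2$. The set $\cU^\sigma$ is a closed submanifold of $\cU$ of real codimension $2c$, and $\sigma$ acts by $-1$ on its normal bundle. Consider the equivariant Gysin map followed by restriction,
\[
H^{i}_G(\cU^\sigma)\to H^{i+2c}_G(\cU)\to H^{i+2c}_G(\cU^\sigma).
\]
We have $H^*_G(\cU^\sigma)=H^*(\cU^\sigma)[t]$ with $\deg t=1$. The composite is multiplication by the equivariant Euler class
\[
t^{2c}+w_1t^{2c-1}+\dots+w_{2c}
\]
of the normal bundle. This polynomial is monic, so the composite is injective. Taking $i=2h-1$, we see from Lemma \ref{involution} that $H_G^{2c+2h-1}(\cU)$ is infinite-dimensional.

In the spectral sequence $H^p(G;H^q(\cU))\Rightarrow H_G^{p+q}(\cU)$, each term on the second page is a subquotient of $H^q(\cU)$. So $H^q(\cU)$, and with it $H_q(\cU;\F_2)$, is infinite-dimensional for some
\[
q\le2c+2h-1=2\gamma+4h-5.
\]
This bound is $2\gamma-1$ for $h=1$ and $2\gamma+3$ for $h=2$, which proves the first assertion.

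Now let the spin structure be bounding. Suppose that the kernel of the index difference is a finitely generated abelian group for all $1\le\ell\le2\gamma-1$. The targets are cyclic. So $\pi_1(\cU)$ is polycyclic, and $\pi_\ell(\cU)$ is finitely generated for $2\le\ell\le2\gamma-1$. By Serre's theorem, the universal cover $\widetilde{\cU}$ has finitely generated homology in degrees at most $2\gamma-1$.

A polycyclic group has a classifying space of finite type. The spectral sequence of $\widetilde{\cU}\to\cU\to\mathrm B\pi_1(\cU)$ therefore shows that $H_q(\cU;\F_2)$ is finite-dimensional for all $q\le2\gamma-1$. This contradicts the first assertion.
\end{proof}

\end{document}
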